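# A short proof that high type quadratic Siegel disks are Jordan domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shishikura and Yang, and independently Cheraghi, proved that a quadratic Siegel disk with rotation number of sufficiently high type is a Jordan domain, and that its boundary contains the critical point exactly when the rotation number is a Herman number. We give a short proof. Up to a bounded error, each change of coordinates in the Inou–Shishikura tower acts on heights by $y\mapsto\max\{g(y),c\}$, where $g$ is an increasing contraction. Such maps are closed under composition, and both halves of the theorem follow from this.

## 1. Introduction

Let $P_\alpha(z)=e^{2\pi i\alpha}z+z^2$, where $\alpha=[0;a_1,a_2,\dots]$ is irrational. One calls $\alpha$ a *Herman number* if every analytic circle diffeomorphism with rotation number $\alpha$ is analytically conjugate to a rotation.

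**Main Theorem.** *There is $N$ with the following property. Suppose that $a_n\ge N$ for all $n$ and that $P_\alpha$ has a Siegel disk $\Delta$ centered at $0$. Then $\partial\Delta$ is a Jordan curve, and it contains the critical point if and only if $\alpha$ is a Herman number.*

The proof gives the same conclusion for every map in the Inou–Shishikura class whose rotation number is a Brjuno number with all $a_n\geq N$.

**Previous results.** The Jordan property is due to Douady and Herman for $\alpha$ of bounded type [Do], and to Petersen and Zakeri for almost every $\alpha$ [PZ]. Herman [He], building on Ghys [Gh], showed that the critical point lies on $\partial\Delta$ when $\alpha$ is a Herman number.

The Main Theorem has two known proofs. Both rest on the renormalization theorem of Inou and Shishikura [IS] and on Cheraghi's fine estimates for perturbed Fatou coordinates [C1, C2].

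* Shishikura and Yang [SY] construct curves approximating $\partial\Delta$ and prove convergence by derivative estimates and an inductive decomposition of lengths. For the second assertion they construct an arc from $0$ to the critical value and study an auxiliary arithmetic class.
* Cheraghi [C4] deduces the theorem from a full description of the postcritical set. He obtains this by conjugating the renormalization tower to a model built in [C3].

Lim [Li, §1.4.2] has announced an extension to all rotation numbers. It is to combine the a priori bounds of Dudko and Lyubich [DL] with the same fine estimates.

**What is new.** The proof is new; the statement is not. Beyond classical function theory we use only the Inou–Shishikura theorem and Yoccoz's theorems on the Brjuno and Herman conditions, all stated in §2 and all used in [SY] as well. There are three simplifications.

1. We need just one estimate on the changes of coordinates, with a bounded error. We prove it directly from Koebe's theorems (Lemma 1). We do not use the fine estimates of [C1, C2], any known upper bound for the size of Siegel disks, or any description of the postcritical set.
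2. A formula for heights (Lemma 2) shows in a few lines that the linearizing map itself extends continuously to the closed disk. No auxiliary curves, arcs, partitions or conjugacies are constructed.
3. The numbers $\beta_n$ that appear in this argument are bounded exactly when $\alpha$ is a Herman number. This gives the second assertion.

**Borrowed ideas.** Lifting linearizations through a renormalization goes back to Douady, Ghys and Yoccoz. The covering $\tau$ in §3 is the one used by Shishikura [Sh]. Estimates like Lemma 1 appear, with longer proofs, in [C2, C4, SY]. The contraction argument in Lemma 2(a) is Cheraghi's [C2], as is the idea of comparing the tower with a contracting model up to bounded error [C3, C4]. That periodic cycles accumulate on $\partial\Delta$, a fact we essentially reprove in §6, is due to Avila and Cheraghi [AC].

## 2. The quoted results

Write
$$e(z)=e^{2\pi iz},\qquad z^*=-\bar z,\qquad E(z)=e(z^*),\qquad Y(z)=2\pi\operatorname{Im}z .$$
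We call $Y(z)$ the *height* of $z$; note that $|E(z)|=e^{-Y(z)}$. Let $\mathbb H_t=\{\operatorname{Im}z>t\}$ and $\mathbb H=\mathbb H_0$, and let $\mathbb D$ be the unit disk.

Put $\alpha_0=\alpha$, let $\alpha_{n+1}$ be the fractional part of $1/\alpha_n$, and set
$$B_n=\log\frac1{\alpha_n}+\alpha_n\log\frac1{\alpha_{n+1}}+\alpha_n\alpha_{n+1}\log\frac1{\alpha_{n+2}}+\cdots .$$
The number $\alpha$ is *Brjuno* if $B_0<\infty$. Define increasing bijections $r_n:\mathbb R\to(0,\infty)$ by
$$r_n(x)=\begin{cases}e^x,&x\le\log(1/\alpha_n),\\ \alpha_n^{-1}\big(x-\log(1/\alpha_n)+1\big),&x\ge\log(1/\alpha_n).\end{cases}$$
They satisfy $r_n(x)\ge x+1$.

**Theorem A** (Yoccoz [Y1]). *If $P_\alpha$ has a Siegel disk at $0$, then $\alpha$ is Brjuno. If $\alpha$ is Brjuno, every univalent map $f(z)=e(\alpha)z+\cdots$ on $\mathbb D$ has a Siegel disk in $\mathbb D$ of conformal radius at least $ce^{-B_0}$, where $c>0$ is universal.*

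**Theorem B** (Yoccoz [Y2, §2.5]). *A Brjuno number $\alpha$ is a Herman number if and only if for every $n\geq0$ there is $m>n$ with $r_{m-1}\circ\dots\circ r_n(0)\ge B_m$.*

We scale the Inou–Shishikura class so that the critical value is $1$. Let $P(z)=z(1-\frac4{27}z)^2$. The class is defined by a certain Jordan domain $V$ that contains $0$ and the critical point $9/4$. Let $\mathcal F_\alpha$ consist of the following maps $f:U\to\mathbb C$:

* the maps $P\circ\psi^{-1}$ on $U=\psi(V)$, where $\psi:V\to\mathbb C$ is univalent, $\psi(0)=0$ and $\psi'(0)=e(-\alpha)$;
* the polynomial $e(\alpha)z-e(2\alpha)z^2/4$ on $U=\mathbb C$, which is linearly conjugate to $P_\alpha$.

Each of these maps has exactly one critical point in $U$, with critical value $1$.

**Theorem C** (Inou–Shishikura). *There are $\varepsilon>0$, $k\ge2$ and a Jordan domain $V'\supset\overline V$, not containing $27/4$, such that the following holds for $0<\alpha<\varepsilon$ and $f\in\mathcal F_\alpha$.*

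*(a) We have $|f''(0)|\ge1/k$. On the strip $\Sigma=\{0<\operatorname{Re}\zeta<1/\alpha-k\}$ there is a univalent map $\Psi:\Sigma\to U$, whose image contains no fixed point of $f$, such that*
$$\Psi(1)=1,\qquad \Psi(\zeta+1)=f(\Psi(\zeta)),\qquad \Psi(\zeta)\to0\ \text{ as }\operatorname{Im}\zeta\to+\infty .$$

*(b) There is a univalent $\psi:V'\to\mathbb C$, with $\psi(0)=0$ and $\psi'(0)=e(-1/\alpha)$, such that $\mathcal Rf=P\circ\psi^{-1}$ is the return map of $f$ in the following sense. Define $T$ on $E^{-1}(\psi(V'))$ by $E\circ T=\mathcal Rf\circ E$ and $T(\zeta)=\zeta-1/\alpha+o(1)$ as $\operatorname{Im}\zeta\to+\infty$. Let $\zeta\in\Sigma$ be in the domain of $T$, and let $j\ge0$ be an integer with $k<\operatorname{Re}T(\zeta)+j<1/\alpha-k$. Then $f^j(\Psi(\zeta))$ is defined, and*
$$f^j(\Psi(\zeta))=\Psi(T(\zeta)+j).\tag{1}$$

This is [IS, Theorem 2.1 and Main Theorems 1 and 3], with the width of $\Sigma$ taken from [BC, Proposition 12]. Published accounts are in [BC], [AC, §1] and [C2, §2].

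In the language of these sources, $\Psi$ is the inverse of the perturbed Fatou coordinate and $T+1/\alpha$ is the normalized horn map. Equation (1) is the definition of the return map, propagated from one fundamental domain by $\Psi(\zeta+1)=f(\Psi(\zeta))$. That the return map equals $P\circ\psi^{-1}$ on a domain larger than $\psi(V)$ is the gain of domain established in [IS, Proposition 5.8 and §7]; any sufficiently small Jordan neighborhood $V'$ of $\overline V$ serves our purpose. The complex conjugation in $E$ only changes the new rotation number from $-1/\alpha$ to $1/\alpha$.

**Standing conventions.** By Theorem A we may fix a Brjuno number $\alpha$ with all $a_n\ge N$, so that all $\alpha_n<1/N$. Fix $f_0\in\mathcal F_\alpha$, with domain $U_0$ and Siegel disk $\Delta$. Let $f_{n+1}$ be the restriction of $\mathcal Rf_n=P\circ\psi_{n+1}^{-1}$ to $U_{n+1}=\psi_{n+1}(V)$, so that $f_{n+1}\in\mathcal F_{\alpha_{n+1}}$. Write $\Sigma_n,\Psi_n,T_n$ for the objects that Theorem C attaches to $f_n$.

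All constants, including those in $O(\cdot)$ and $\asymp$, are independent of $\alpha$, of $f_0$, of all level indices, and of $N$ once $N$ is large. Finitely many times we require $N$ to be large compared with such a constant.

We write $F\approx G$ on a set if $F=Ge^{\ell}$ there, with $\ell$ continuous and $\ell=O(1)$. This controls arguments as well as moduli.

## 3. The changes of coordinates

Rescaling a Riemann map of $V'$, we get a univalent map $\rho$ from a disk $\{|z|<R\}$, $R>1$, into $V'$, with $\rho(0)=0$ and $\overline V\subset\rho(\mathbb D)$. For $n\ge1$ put
$$\theta_n=\psi_n\circ\rho,\qquad \pi_n=\theta_n\circ E:\mathbb H\to\theta_n(\mathbb D)\setminus\{0\}.$$
The map $\pi_n$ is an antiholomorphic covering with deck group $\mathbb Z$. There is a constant $\delta\in(0,1)$ with $\pi_n^{-1}(U_n)\subset\mathbb H_\delta$.

On $\mathbb D$ we have $\theta_n(z)\approx z$ by Koebe's distortion theorem, and $P(\rho(z))\approx z$ because $27/4\notin V'$. This has three consequences.

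* For $n\ge 1$, the domain $U_n$ contains a disk of constant radius about $0$, and $f_n(z)\approx z$ on $U_n$.
* For $n\ge1$, we can write $\pi_n=E\circ\Theta_n$, with $\Theta_n$ holomorphic on $\mathbb H$ and $\Theta_n(w)=w+O(1)$.
* For $n\ge0$, we have $T_n(\zeta)=\zeta-1/\alpha_n+O(1)$ on $\Theta_{n+1}(\mathbb H)$.

Both $\Theta_n$ and $T_n$ commute with translation by $1$.

For $n\ge0$ consider the half-strip
$$\Pi_n=\{w\in\mathbb H:\ |\alpha_n\operatorname{Re}w-1|<3/4\}.$$
Given $w\in\Pi_n$, choose an integer $j\ge0$ with $\zeta=\Theta_{n+1}(w)-j\in\Sigma_n$, and set
$$F_n(w)=f_n^j(\Psi_n(\zeta)).$$
Since $\operatorname{Re}T_n(\zeta)+j\le\frac3{4\alpha_n}+O(1)$, equation (1) applies to $\zeta$ with some exponent larger than $j$. So $F_n(w)$ is defined and lies in $U_n\setminus\{0\}$. It does not depend on $j$. The map $F_n$ is holomorphic, tends to $0$ as $\operatorname{Im}w\to\infty$, and satisfies $F_n(w+1)=f_n(F_n(w))$. Moreover,
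$$F_n(w)=\begin{cases}\Psi_n(\Theta_{n+1}(w))&\text{if }\Theta_{n+1}(w)\in\Sigma_n,\\ \Psi_n(T_n\Theta_{n+1}(w))&\text{if }\operatorname{Re}T_n\Theta_{n+1}(w)>k.\end{cases}\tag{2}$$

**Lemma 1.** *For $n\ge1$, the map $f_n$ has a fixed point $\sigma_n$ with $|\sigma_n|\asymp\alpha_n$, and*
$$F_n(w)\approx\frac{\alpha_n}{1-e(-\alpha_n(w+i))}\qquad\text{on }\Pi_n .$$

*Proof.* We drop the level indices.

*Step 1: $\Psi$ is small away from the edges of $\Sigma$.* The function $v(z)=f(z)/z-1$ is bounded on a disk of constant radius, with $|v(0)|\asymp\alpha$ and $|v'(0)|\asymp1$. Hence $|v'-v'(0)|\le|v'(0)|/2$ on a disk $|z|\le a$ of small constant radius. By Rouché's theorem $v$ has a zero $\sigma$ there. If $a$ is small enough, then on this disk
$$f(z)=z+z(z-\sigma)u(z),\qquad |u|\asymp1,\qquad |zu(z)|\le\tfrac12,\qquad|\sigma|\asymp\alpha .$$

Let $d=d(\zeta)=\operatorname{dist}(\zeta,\partial\Sigma)$. Since $\Psi$ is univalent and omits $0$ and $\sigma$, Koebe's $1/4$-theorem gives
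$$|\Psi'/\Psi|\le4/d,\qquad|\Psi'/(\Psi-\sigma)|\le4/d.\tag{3}$$
Suppose $d\ge2$ and $z=\Psi(\zeta)$ satisfies $|z|\le a$. By (3),
$$1+zu(z)=\frac{\Psi(\zeta+1)-\sigma}{\Psi(\zeta)-\sigma}=1+O(1/d),$$
so $|z|\le C/d$. Choose a constant $d_0>\max\{2,C/a\}$ and let $\Sigma'=\{\zeta\in\Sigma:d\ge d_0\}$. On this connected set $|\Psi|$ never equals $a$, and it tends to $0$ at the top. Therefore $|\Psi|\le C/d<a$ throughout $\Sigma'$.

*Step 2: straightening.* Let
$$\tau(w)=\frac{\sigma}{1-e(-\alpha w)},\qquad W=\frac1{2\pi i\alpha}\log\frac{\Psi}{\Psi-\sigma}.$$
Then $\Psi=\tau\circ W$, so $W$ is univalent on $\Sigma$. For $\zeta\in\Sigma'$ and $z=\Psi(\zeta)$,
$$W(\zeta+1)-W(\zeta)=\frac1{2\pi i\alpha}\log\Big(1-\frac{\sigma u(z)}{1+zu(z)}\Big).$$
By (3), the logarithm here is the principal one if $d_0$ is large. The right side is then a holomorphic function of $z$ on $|z|\le a$, of size $O(1)$. It equals $1$ at $z=0$, because $1-\sigma u(0)=e(\alpha)$. By the Schwarz lemma,
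$$W(\zeta+1)-W(\zeta)=1+O(|\Psi(\zeta)|)=1+O(1/d).\tag{4}$$
By Koebe's distortion theorem the left side is also $W'(\zeta)(1+O(1/d))$. After enlarging $d_0$, we thus have $|W'-1|\le1/10$ on the convex set $\Sigma'$.

Next we locate $W$ at the two edges. Choose $\zeta_0,\zeta_1\in\Sigma'$ with $\zeta_0=O(1)$, $\zeta_1=1/\alpha+O(1)$ and $\zeta_1\in\Theta(\mathbb H)$. By (3) and $\Psi(1)=1$, we have $|\Psi(\zeta)|\asymp1$ whenever $\zeta=O(1)$ and $\operatorname{Re}\zeta\ge1$. This applies to $\zeta_0$. It also applies to $T(\zeta_1)+j$, for an exponent $j=O(1)$ permitted in (1). Since $|f(z)|\asymp|z|$, we get $|\Psi(\zeta_1)|\asymp1$ as well.

At both points, therefore, $e(-\alpha W)=1-\sigma/\Psi=1+O(\alpha)$, so $W$ is within $O(1)$ of $\alpha^{-1}\mathbb Z$. Choose the branch of $W$ with $W(\zeta_0)=O(1)$. The bound on $W'$ then forces $W(\zeta_1)=1/\alpha+O(1)$.

Put $D(\zeta)=\operatorname{dist}(\zeta,\alpha^{-1}\mathbb Z)$. Integrating $W'-1$ from $\zeta_0$ or $\zeta_1$ gives $|W(\zeta)-\zeta|\le D(\zeta)/10+O(1)$ on $\Sigma'$. Since $D\ge d$, there is a constant $d_1\geq d_0+1$ such that
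$$|W(\zeta)-\zeta|\le D(\zeta)/4\quad\text{on }\ \Sigma''=\{\zeta\in\Sigma: d\ge d_1,\ \operatorname{Im}\zeta\ge-1/\alpha\}.\tag{5}$$

*Step 3: $\Psi\approx\tau$ on $\Sigma''$.* We first show that $W(\zeta)-\zeta=O(1/\alpha)$ on $\Sigma''$. For $y=\operatorname{Im}\zeta\le1/\alpha$ this follows from (5). For $y\ge1/\alpha$, (5) gives $\operatorname{Im}W\ge y/2$, so $|\Psi|=|\tau(W)|=O(\alpha e^{-\pi\alpha y})$. Consider the average
$$A(\zeta)=\int_\zeta^{\zeta+1}(W(\xi)-\xi)\,d\xi=W(\zeta)-\zeta+O(1).$$
By (4), $A'=O(|\Psi|)$. Hence $A$ varies by $O(1)$ on each vertical half-line $y\ge1/\alpha$, which proves the bound.

Now
$$\frac{\tau'(w)}{\tau(w)}=\frac{2\pi i\alpha}{1-e(\alpha w)}=O\Big(\alpha+\frac1{D(w)}\Big).\tag{6}$$
The segment from $\zeta$ to $W(\zeta)$ has length at most $D(\zeta)/4$ and at most $O(1/\alpha)$. So the integral of (6) along it is $O(1)$. This integral is a continuous logarithm of $\Psi(\zeta)/\tau(\zeta)$.

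*Step 4: from $\Psi$ to $F$.* Let $M$ be a large integer constant. The lines $\operatorname{Re}w=1/\alpha\pm M$ cut $\Pi$ into three relatively closed bands. From left to right, put
$$\xi=\Theta(w),\qquad \xi=\Theta(w)-2M,\qquad \xi=T\Theta(w).$$
In each case $\xi\in\Sigma''$. By (2), $F(w)=\Psi(\xi)$ on the outer bands, and $F(w)=f^{2M}(\Psi(\xi))$ on the middle one. So $F(w)\approx\Psi(\xi)\approx\tau(\xi)$ on each band.

Modulo the period $1/\alpha$ of $\tau$, we have $\xi=w+O(1)$. Join $\xi$ to the corresponding translate of $w+i$ by first going up a large constant distance and then going straight. This path has bounded length and $D\ge1$ on it. By (6), $\tau(\xi)\approx\tau(w+i)$.

Thus $F(w)/\tau(w+i)$ has a bounded continuous logarithm on each band. On each of the two dividing half-lines these logarithms differ by a bounded constant, so they can be glued. Since $|\sigma|\asymp\alpha$, the lemma follows. ∎

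For $n\ge1$, lift $F_n$ to an antiholomorphic map $\chi_n:\Pi_n\to\mathbb H_\delta$ with $\pi_n\circ\chi_n=F_n$. Then $E\circ\chi_n\approx F_n$, so Lemma 1 determines $\chi_n$ up to a bounded error and an integer translation.

*Real part.* We have
$$1-e(-\alpha_n(w+i))=-e(-\alpha_n(w+i))\cdot\big(1-e(\alpha_n(w+i))\big).$$
On $\Pi_n$, the argument of the first factor varies by $3\pi$, and the second factor has positive real part. So there is a constant $K\ge1$ such that we can, and do, choose $\chi_n$ with values in
$$S=\{|\operatorname{Re}z|<K,\ \operatorname{Im}z>\delta\}.$$

*Height.* Define
$$g_n(y)=r_n^{-1}(\max\{y,2\})=\begin{cases}\log\max\{y,2\},&y\le1/\alpha_n,\\ \alpha_ny+\log(1/\alpha_n)-1,&y\ge1/\alpha_n.\end{cases}$$
This function is positive, nondecreasing and $\frac12$-Lipschitz. For $b>1$ and real $x$ we have $|1-be(x)|\asymp\max\{b-1,|\sin\pi x|\}$. Hence, on $\Pi_n$,
$$e^{Y(\chi_n(w))}\asymp\max\Big\{\frac{e^{\alpha_n(Y(w)+2\pi)}-1}{\alpha_n},\ \Big|\operatorname{Re}w-\frac1{\alpha_n}\Big|\Big\}.$$
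The first entry is comparable to $e^{g_n(Y(w))}$. Therefore
$$Y(\chi_n(w))=\max\big\{g_n(Y(w)),\ \log(1+|\operatorname{Re}w-1/\alpha_n|)\big\}+O(1).\tag{7}$$

## 4. Chains

Let $S^+=\{|\operatorname{Re}z|<K+\delta,\ \operatorname{Im}z>0\}$. Call an integer $j$ *allowed at level $n$* if $|\alpha_nj-1|\le0.6$. In that case $S^++j\subset\Pi_n$, and for $n\ge1$ we put
$$\chi_{n,j}(z)=\chi_n(z+j),\qquad\chi_{n,j}:S^+\to S.$$
For $m>n\ge1$, a *chain* is a composition
$$X_{n,m}=\chi_{n,j_n}\circ\dots\circ\chi_{m-1,j_{m-1}}$$
in which each $j_l$ is allowed at level $l$. Put $G_{n,m}=g_n\circ\dots\circ g_{m-1}$.

**Lemma 2.** *There are constants $C$ and $\nu<1$ such that every chain $X=X_{n,m}$ has the following properties on $S$.*

*(a) $|X(z)-X(z')|\le C\nu^{m-n}|z-z'|$.*

*(b) There is a number $c_X$, independent of $z$, such that*
$$Y(X(z))=\max\{G_{n,m}(Y(z)),\,c_X\}+O(1).$$
*If $j_l=1/\alpha_l+O(1)$ for all $l$, then $Y(X(z))=G_{n,m}(Y(z))+O(1)$.*

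*Proof.* (a) For $z_0\in S$, the map
$$\kappa(z)=z+\frac{\delta(z-z_0)}{z-z_0+4K}$$
moves points of $S$ by less than $\delta$, so it sends $S$ into $S^+$. It fixes $z_0$ with derivative $1/\nu:=1+\delta/(4K)$. Apply the Schwarz–Pick lemma to $\kappa\circ\chi_{l,j}$ at a point whose image under $\chi_{l,j}$ is $z_0$. It shows that $\chi_{l,j}$ contracts the hyperbolic metric of $S^+$ by the factor $\nu$. On the convex set $S$ this metric is comparable to the Euclidean one.

(b) Put $c_l=\log(1+|j_l-1/\alpha_l|)$ and $\hat g_l(y)=\max\{g_l(y),c_l\}$. By (7),
$$Y(\chi_{l,j_l}(z))=\hat g_l(Y(z))+O(1).$$
Each $\hat g_l$ is $\frac12$-Lipschitz, so under composition the errors add up to $O(1+\frac12+\frac14+\cdots)$. Nondecreasing functions commute with $\max$, so
$$\hat g_n\circ\dots\circ\hat g_{m-1}(y)=\max\{G_{n,m}(y),c_X\}$$
for some number $c_X$. If all $c_l$ are $O(1)$, we may use $g_l$ in place of $\hat g_l$. ∎

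## 5. Linearizers

A *linearizer* of $f_n$ is a nonconstant holomorphic map $\varphi$, from a disk centered at $0$ into $U_n$, with $\varphi(0)=0$ and $\varphi(e(\alpha_n)z)=f_n(\varphi(z))$. Comparing power series shows that $\varphi'(0)\ne0$, and that the germ of $\varphi$ is unique up to a change of variable $z\mapsto cz$. The next fact is classical.

**Lemma 3.** *A linearizer is injective. If it extends continuously to the closed disk with values in $U_n$, the extension is injective too.*

*Proof.* Suppose $\varphi(z)=\varphi(z')$. The function $\lambda\mapsto\varphi(\lambda z)-\varphi(\lambda z')$ vanishes at $e(j\alpha_n)$ for all $j\geq0$. So it vanishes on the unit circle, and hence on $\overline{\mathbb D}$. Its derivative at $0$ is $\varphi'(0)(z-z')$. ∎

We now choose linearizers that are compatible across the levels. We do not yet claim that their images are the whole Siegel disks.

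**Lemma 4.** *There are linearizers $\varphi_n:\mathbb D\to U_n$ for $n\ge0$, and holomorphic maps $H_n:\mathbb H\to\mathbb H_\delta$ for $n\ge1$, with the following properties.*

*(a) $\pi_n\circ H_n=\varphi_n\circ E$, $\ H_n(w+1)=H_n(w)+1$, and $\operatorname{Re}H_n(w)=\operatorname{Re}w+O(1)$.*

*(b) If $w\in\mathbb H$ and $|\alpha_n\operatorname{Re}w-1|\le0.65$, then*
$$\varphi_n(e(\alpha_nw))=F_n(H_{n+1}(w))\quad(n\geq0),\qquad H_n(\alpha_nw^*)=\chi_n(H_{n+1}(w))\quad(n\ge1).$$

*(c) $Y(H_n(w))\le B_n+Y(w)+O(1)$ on $\mathbb H$. If $\operatorname{Im}w\ge1$, then $Y(H_n(w))=B_n+Y(w)+O(1)$.*

*Proof.* For $n\ge1$, let $\phi_n$ be the linearizing germ of $f_n$ with $\phi_n'(0)=\theta_n'(0)$. Define $L_n$ on a high half-plane by
$$\pi_n\circ L_n=\phi_n\circ E,\qquad L_n(w)=w+o(1)\ \text{ as }\operatorname{Im}w\to\infty.$$
Call $t$ *good for $n$* if $L_n$ extends to a holomorphic map $\mathbb H_t\to\mathbb H$ with $|\operatorname{Re}(L_n(w)-w)|\le2K+4$. In that case, on $\mathbb H_t$,
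$$L_n(w+1)=L_n(w)+1,\qquad T_{n-1}\Theta_nL_n(w)=\Theta_nL_n(w-1/\alpha_{n-1}).\tag{8}$$
Indeed, high up the second identity is the lift of the linearizing equation, and both identities persist by analytic continuation.

The map $f_n$ is univalent on a disk of constant radius. By Theorem A, $\theta_n^{-1}\circ\phi_n$ is univalent on a disk of radius $\asymp e^{-B_n}$. By Koebe's distortion theorem, there is a constant $C$ such that
$$B_n/2\pi+C\ \text{ is good for }n.\tag{9}$$

*Passing from level $n+1$ to level $n$.* Let $n\ge0$ and let $t$ be good for $n+1$. Then $F_n\circ L_{n+1}$ is defined on the half-strip
$$\Omega=\{w\in\mathbb H_t:\ |\alpha_n\operatorname{Re}w-1|<0.7\}.$$
By (2) and (8), it takes the same value at $w$ and $w-1/\alpha_n$ whenever both lie in $\Omega$. Hence
$$F_n(L_{n+1}(w))=\varphi(e(\alpha_nw))\qquad(w\in\Omega)\tag{10}$$
for a holomorphic map $\varphi$ on $0<|z|<e^{-2\pi\alpha_nt}$. Recall that $F_n$ tends to $0$ at the top and that $F_n(w+1)=f_n(F_n(w))$. So setting $\varphi(0)=0$ makes $\varphi$ a linearizer of $f_n$.

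Now suppose $n\ge1$. Lift $\varphi\circ E$ through $\pi_n$ to the holomorphic map $\Lambda:\mathbb H_{\alpha_nt}\to\mathbb H$ that satisfies
$$\Lambda(\alpha_nw^*)=\chi_n(L_{n+1}(w))\qquad(w\in\Omega).\tag{11}$$
By uniqueness of linearizing germs, $\Lambda(z)=L_n(z+\gamma_n)$ high up, for a number $\gamma_n$ independent of $t$. Thus $\Lambda$ extends $L_n$.

By (11), $|\operatorname{Re}(\Lambda(z)-z)|\le K+2$ when $-1.7<\operatorname{Re}z<-0.3$. By periodicity this holds everywhere. Letting the imaginary part tend to infinity, and using (7) and (11), we get
$$|\operatorname{Re}\gamma_n|\le K+2,\qquad Y(\gamma_n)=\log(1/\alpha_n)+O(1).$$
Adding the two bounds $K+2$, we conclude:
$$t\text{ good for }n+1\quad\Longrightarrow\quad\alpha_nt+\operatorname{Im}\gamma_n\text{ good for }n.\tag{12}$$

*Normalization.* For $n\geq1$ put
$$s_n=\gamma_n+\alpha_n\gamma_{n+1}^*+\alpha_n\alpha_{n+1}\gamma_{n+2}+\alpha_n\alpha_{n+1}\alpha_{n+2}\gamma_{n+3}^*+\cdots .$$
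Then $s_n=\gamma_n+\alpha_ns_{n+1}^*$ and $s_n=iB_n/2\pi+O(1)$. By (9), $\operatorname{Im}s_m+C'$ is good for $m$, for a constant $C'$. By (12), $\operatorname{Im}s_n+C'\alpha_n\cdots\alpha_{m-1}$ is good for $n$ whenever $m>n$. Letting $m\to\infty$ shows that $\operatorname{Im}s_n$ is good for $n$.

Set $H_n(w)=L_n(w+s_n)$. Set $\varphi_n(z)=\varphi(e(\alpha_ns_{n+1})z)$, with $\varphi$ given by (10) for $t=\operatorname{Im}s_{n+1}$. Then (10) and (11) give (b). For $n\geq 1$ we have $\varphi_n(z)=\phi_n(E(s_n)z)$ near $0$, and (a) follows. In particular $H_n(\mathbb H)\subset\pi_n^{-1}(U_n)\subset\mathbb H_\delta$.

Finally, $\varphi_n$ is univalent, $|\varphi_n'(0)|\asymp e^{-B_n}$, and $e^{-Y(H_n(w))}\asymp|\varphi_n(E(w))|$. So (c) is Koebe's growth theorem. ∎

## 6. The boundary is a Jordan curve

For $n\ge1$ define
$$\beta_n=\inf_{m>n}G_{n,m}(B_m)\geq0.$$

**Proposition 5.** *For every $n\geq1$, the map $H_n$ extends continuously to $\mathbb H\cup\mathbb R$, and there*
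$$Y(H_n(w))\ge\beta_n-O(1).\tag{13}$$

*Proof.* By periodicity it suffices to consider $w=x+it$ with $x\in I=(-\frac32,-\frac12]$ and $t>0$. Put $x_n=x$ and $t_n=t$. For $l\ge n$, define $j_l\in\mathbb Z$, $x_{l+1}\in I$ and $t_{l+1}$ by
$$-x_l/\alpha_l=j_l+x_{l+1},\qquad t_{l+1}=t_l/\alpha_l .$$
Each $j_l$ is allowed at level $l$. Let $z_l(t)=H_l(x_l+it_l)$. Lemma 4(b), applied at the point $j_l+x_{l+1}+it_{l+1}$, gives
$$z_l(t)=\chi_l(z_{l+1}(t)+j_l).$$
So all $z_l(t)$ lie in $S$, and $z_l(t)=X_{l,m}(z_m(t))$ for chains that depend on $x$ but *not on $t$*.

Given $t$, take $m$ so large that $t_m\ge1$. Then $Y(z_m(t))\ge B_m-O(1)$ by Lemma 4(c). By Lemma 2(b),
$$Y(z_n(t))\ge G_{n,m}(B_m)-O(1)\ge\beta_n-O(1).$$
This proves (13) on $\mathbb H$, at every level.

Now fix $l>n$. Choose $m>l$ with $G_{l,m}(B_m)\le\beta_l+1$, and put $\eta=\alpha_n\cdots\alpha_{m-1}$. Note that $\eta$ does not depend on $x$. For $0<t\le\eta$ we have $t_m\le1$, so $Y(z_m(t))\le B_m+O(1)$ by Lemma 4(c). Hence
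$$G_{l,m}\big(Y(z_m(t))\big)\le\beta_l+O(1).$$
Combine this with Lemma 2(b) and with (13) at level $l$. We obtain
$$Y(z_l(t))=\max\{\beta_l,\ c_{X_{l,m}}\}+O(1)\qquad(0<t\le\eta).$$
The maximum on the right does not depend on $t$, and $S$ has bounded width. Therefore $|z_l(t)-z_l(t')|=O(1)$ for $0<t,t'\le\eta$. By Lemma 2(a),
$$|H_n(x+it)-H_n(x+it')|=O(\nu^{\,l-n})\qquad(x\in\mathbb R,\ \ 0<t,t'\le\eta).$$
Since $l$ is arbitrary, $H_n(x+it)$ converges uniformly in $x$ as $t\to0$. ∎

The extended maps satisfy $\operatorname{Im}H_n\ge\delta$. So the first identity in Lemma 4(b) extends each $\varphi_n$, $n\ge0$, to a continuous map $\overline{\mathbb D}\to U_n$. The identities of Lemma 4 persist on the boundary. By Lemma 3, $\varphi_0(\mathbb D)$ is a Jordan domain. It remains to show that this domain is $\Delta$.

We use the following observation here and again in §7. Put $q_m=H_m(-1+i)$. By Lemma 4, $q_m\in S$ and $Y(q_m)=B_m+O(1)$.

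**Lemma 6.** *Suppose that for every $l\ge2$ we are given $m>l$, a point $p\in S$, and allowed integers $j_0,\dots,j_{m-1}$, all of which may depend on $l$. Suppose that*
$$Y(X_{l,m}(p))-Y(X_{l,m}(q_m))=O(1).$$
*Then the distance from $F_0(X_{1,m}(p)+j_0)$ to $\varphi_0(\mathbb D)$ tends to $0$ as $l\to\infty$.*

*Proof.* Let $z\in S\cap H_{n+1}(\mathbb H)$ and let $j$ be allowed at level $n$. Then $z+j=H_{n+1}(w)$ with $\operatorname{Re}w=j+O(1)$. By Lemma 4(b), $F_n(z+j)\in\varphi_n(\mathbb D)$, and $\chi_{n,j}(z)\in S\cap H_n(\mathbb H)$ if $n\ge1$. By induction, $F_0(X_{1,m}(q_m)+j_0)\in\varphi_0(\mathbb D)$.

Since $S$ has bounded width, the hypothesis and Lemma 2(a) give $|X_{1,m}(p)-X_{1,m}(q_m)|=O(\nu^l)$. There are only finitely many allowed $j_0$. Each map $F_0(\cdot+j_0)$ is uniformly continuous on $S$, because it is continuous on $\overline S$ and tends to $0$ at infinity. ∎

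**Proposition 7.** $\varphi_0(\mathbb D)=\Delta$.

*Proof.* Call a point *preperiodic for $f_n$* if its forward orbit is a finite subset of $U_n\setminus\{0\}$. Take $j_n=\lceil1/(2\alpha_n)\rceil$ for all $n$.

We claim that if $z\in S$ and $\pi_{n+1}(z)$ is preperiodic for $f_{n+1}$, then $F_n(z+j_n)$ is preperiodic for $f_n$. Let $\mathcal O$ be the orbit of $\pi_{n+1}(z)$. The set $Z=\Psi_n(\Sigma_n\cap E^{-1}(\mathcal O))$ is finite and omits $0$. By (2) it contains $F_n(z+j_n)$. By (1), every point of $Z$ returns to $Z$ under a positive iterate of $f_n$. This proves the claim.

For this choice of $j_n$, formula (7) becomes
$$Y(\chi_{n,j_n}(z))=\alpha_nY(z)+\log(1/\alpha_n)+O(1)\qquad(z\in S).$$
Given $l$ and $m>l$, choose $p\in S$ with $\pi_m(p)=\sigma_m$. Its height is $\log(1/\alpha_m)+O(1)$, so $|Y(p)-Y(q_m)|\le B_m+O(1)$. Hence
$$|Y(X_{l,m}(p))-Y(X_{l,m}(q_m))|\le\alpha_l\cdots\alpha_{m-1}B_m+O(1).$$
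The first term on the right is a tail of the convergent series $B_l$, so it is at most $1$ for large $m$. By the claim and Lemma 6, there are preperiodic points of $f_0$ arbitrarily close to $\varphi_0(\mathbb D)$.

Such points lie outside $\Delta$. In a linearizing coordinate on $\Delta$, the set $\varphi_0(\mathbb D)$ is a concentric subdisk. We have shown that it is not relatively compact in $\Delta$, so it equals $\Delta$. ∎

Thus $\partial\Delta=\varphi_0(\partial\mathbb D)$ is a Jordan curve. This is the first assertion of the Main Theorem.

## 7. The critical point

Let $\omega_n$ be the critical point of $f_n$. The second assertion of the Main Theorem is contained in the next proposition.

**Proposition 8.** *The following are equivalent:*

1. *$\alpha$ is a Herman number;*
2. *$\omega_0\in\partial\Delta$;*
3. *the sequence $(\beta_n)$ is bounded.*

*Proof.* **1 ⇒ 2.** We claim that if $z\in S$ and $\pi_{n+1}(z)=\omega_{n+1}$, then $F_n(z+j_n)=\omega_n$ for some integer $j_n=1/\alpha_n+O(1)$.

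Choose an integer $j'=1/\alpha_n+O(1)$ with $\zeta=\Theta_{n+1}(z+j')\in\Sigma_n$. Since $E(\zeta)=\omega_{n+1}$, we have $T_n'(\zeta)=0$. Since $\operatorname{Re}T_n(\zeta)=O(1)$, equation (1) holds near $\zeta$ with an exponent $j=O(1)$. Differentiating it shows that $\Psi_n(\zeta)$ is a critical point of $f_n^j$. Hence, for some $0\le h<j$,
$$\omega_n=f_n^h(\Psi_n(\zeta))=F_n(z+j'+h).$$
This proves the claim.

Let $l\ge2$. By Theorem B and monotonicity, there is $m>l$ with $B_m\le r_{m-1}\circ\dots\circ r_l(2)$. Since $g_n(r_n(x))=x$ and $r_n(x)\geq 2$ for $x\ge2$, this gives $G_{l,m}(B_m)\le2$.

Choose $p\in S$ with $\pi_m(p)=\omega_m$, and then choose $j_{m-1},\dots,j_0$ successively by the claim. We get
$$\pi_l(X_{l,m}(p))=\omega_l,\qquad F_0(X_{1,m}(p)+j_0)=\omega_0 .$$
The point $X_{l,m}(p)$ has height $O(1)$, because $\theta_l^{-1}(\omega_l)=\rho^{-1}(9/4)$ does not depend on $l$. By the last part of Lemma 2(b), the point $X_{l,m}(q_m)$ has height $G_{l,m}(B_m)+O(1)=O(1)$. Lemma 6 now gives $\omega_0\in\overline\Delta$. A Siegel disk contains no critical point, so $\omega_0\in\partial\Delta$.

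**2 ⇒ 3.** By assumption, the critical value $1$ lies in $\varphi_0(\overline{\mathbb D})$. We show that if $1\in\varphi_n(\overline{\mathbb D})$, then $1\in\varphi_{n+1}(\overline{\mathbb D})$ and $\beta_{n+1}=O(1)$.

Write $1=\varphi_n(z)$ with $0<|z|\le1$. For all integers $0\le j<1/\alpha_n-k-1$,
$$\Psi_n(1+j)=f_n^j(1)=\varphi_n(e(j\alpha_n)z).$$
These numbers $j\alpha_n$ are $O(\alpha_n)$-dense modulo $1$. So for one such $j$ we can write $e(j\alpha_n)z=e(\alpha_nw)$, with $\operatorname{Im}w\ge0$ and $0.4\le\alpha_n\operatorname{Re}w\le0.6$. Then $\zeta=\Theta_{n+1}(H_{n+1}(w))$ lies in $\Sigma_n$. By Lemma 4(b) and (2), $\Psi_n(1+j)=\Psi_n(\zeta)$. Since $\Psi_n$ is injective, $\zeta=1+j$.

It follows that $\varphi_{n+1}(E(w))=E(\zeta)=1$. Also, $H_{n+1}(w)=\zeta+O(1)$ has height $O(1)$, so $\beta_{n+1}=O(1)$ by (13).

**3 ⇒ 1.** Suppose that $\beta_l<b$ for all $l$, where $b$ is a positive integer. Given $n\geq0$, let $l=n+b$. Since $r_j(x)\ge x+1$, we have $r_{l-1}\circ\dots\circ r_n(0)\ge b$. Choose $m>l$ with $G_{l,m}(B_m)\le b$. Since $r_j(g_j(y))\ge y$ for all $y$,
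$$B_m\le r_{m-1}\circ\dots\circ r_l\big(G_{l,m}(B_m)\big)\le r_{m-1}\circ\dots\circ r_l(b)\le r_{m-1}\circ\dots\circ r_n(0).$$
By Theorem B, $\alpha$ is a Herman number. ∎

This completes the proof of the Main Theorem.
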